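\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rmk}{\medskip\noindent{\bf Remark.\quad}}
\newcommand{\df}[1]{{\bf\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrpp}{\rr_{>0}}
\newcommand{\vv}[1]{{\boldsymbol{#1}}}
\newcommand{\xx}{\vv x}
\newcommand{\yy}{\vv y}
\newcommand{\zz}{\vv z}
\newcommand{\uu}{\vv u}
\newcommand{\pp}{\vv p}
\newcommand{\ww}{\vv w}
\newcommand{\JJ}{\vv J}

\title{A short proof that complex-balanced realizations\\ need only the source vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
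\maketitle

\begin{abstract}
A polynomial or power-law dynamical system usually arises from many reaction networks, and it has strong stability properties if one of these realizations is complex-balanced. Craciun, Jin, and Yu showed that the search for such a realization can be confined to the source vertices of the given network. The existing proofs remove the other vertices one by one and reroute the flux through each. We give a shorter proof that uses neither induction nor rerouting. If the source vertices do not suffice, then Farkas' lemma produces a convex function, and one inequality for this function rules out every other vertex set as well. We also recover the corresponding results for detailed-balanced, weakly reversible, and reversible systems.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Reaction networks with mass-action kinetics are a standard source of models in chemistry, biology, and engineering. Among them, the \emph{complex-balanced} systems of Horn and Jackson~\cite{HJ72} are especially well behaved: each stoichiometric compatibility class contains exactly one positive steady state, and this state is locally asymptotically stable within its class. Since different networks can generate the same differential equations, it is natural to ask whether a given system has \emph{some} complex-balanced realization. Once the vertices and a steady state have been chosen, this is a linear feasibility problem~\cite{SH11}. A priori, however, a realization might need any number of vertices, placed anywhere.

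To state the result that removes this obstacle, we regard a reaction network as a finite directed graph $G$ with vertex set $V_G\subset\rr^n$, and write $V_{G,s}$ for its set of source vertices. Positive rate constants $\vv k$ on the edges define the mass-action system $G_{\vv k}$, with differential equations
\begin{equation}
\label{eq:MAS}
\frac{d\xx}{dt}=\sum_{\yy\to\zz\in G}k_{\yy\to\zz}\,\xx^{\yy}(\zz-\yy),
\qquad \xx\in\rrpp^n,
\end{equation}
where $\xx^{\yy}=x_1^{y_1}\cdots x_n^{y_n}$. The following is the main theorem of Craciun, Jin, and Yu, in its sharper source-vertex form~\cite[Theorem~4.7]{CJY}.

\begin{thm*}
The system $G_{\vv k}$ has a complex-balanced realization if and only if it has a complex-balanced realization $G'_{\vv k'}$ with $V_{G'}\subseteq V_{G,s}$.
\end{thm*}

This theorem underlies the computation of the rate constants for which a network has a complex-balanced realization~\cite{BCHJR,MDR}. It is proved in~\cite{CJY} by diverting the flux around each unwanted vertex, a construction that appeared earlier in feedback design~\cite{LSH16} and is closely related to Kron reduction~\cite{RSJ13}. The simplest proof known to us is the recent streamlined version by M\"uller, Deshpande, and Regensburger~\cite[Theorem~8]{MDR}. It too is an induction on the unwanted vertices. Each step defines new rate constants and then verifies, by separate computations, that the dynamics, the outflows, and the inflows are preserved.

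In this paper we argue on the dual side, where no network has to be modified. If there is no realization on the source vertices, Farkas' lemma attaches an affine function to each of them. The maximum of these functions is defined on all of $\rr^n$, so it can be tested against a realization with \emph{any} vertex set, and this gives a contradiction in one line. The whole argument is the proof of Theorem~\ref{thm:flux}, and it quotes no result other than Farkas' lemma.

The ingredients are classical. Taking the maximum of the affine functions supplied by duality is the standard device in the theory of majorization and convex order~\cite{Sherman,Blackwell,Strassen}, and the same construction appears in the theorems of Rockafellar~\cite{Rockafellar} and Afriat~\cite{Afriat}. Summing a tangent-line inequality against a balanced flux is, for exponential functions, the Lyapunov computation of~\cite{HJ72}. To our knowledge, these ideas have not been used before to prove the theorem above.

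Sections~\ref{sec:crn} and~\ref{sec:flux} fix the terminology, which follows~\cite{CJY}. Section~\ref{sec:main} proves the theorem and then treats detailed-balanced, weakly reversible, and reversible realizations. Section~\ref{sec:cert} records a criterion that comes out of the proof, with an example.

\section{Mass-Action Systems and Their Realizations}
\label{sec:crn}

\begin{defn}
A \df{reaction network} is a finite directed graph $G$ without self-loops whose vertices are points of $\rr^n$. A \df{source vertex} is a vertex with an outgoing edge. The network is \df{reversible} if the reverse of each edge is an edge, and \df{weakly reversible} if each edge lies on a directed cycle.
\end{defn}

We set $k_{\yy\to\zz}=0$ when $\yy\to\zz$ is not an edge. Isolated vertices have no effect and may be added or deleted freely. A network with no edges generates the zero vector field.

\begin{defn}
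Two mass-action systems are \df{dynamically equivalent}, or \df{realizations} of one another, if their right-hand sides in~\eqref{eq:MAS} agree on $\rrpp^n$. The system $G_{\vv k}$ is \df{complex-balanced} at $\xx_0\in\rrpp^n$ if
\[
\sum_{\zz}k_{\yy\to\zz}\,\xx_0^{\yy}=\sum_{\zz}k_{\zz\to\yy}\,\xx_0^{\zz}
\qquad\text{for every vertex }\yy,
\]
and \df{detailed-balanced} at $\xx_0$ if $k_{\yy\to\zz}\,\xx_0^{\yy}=k_{\zz\to\yy}\,\xx_0^{\zz}$ for all vertices $\yy,\zz$. It is called complex-balanced (detailed-balanced) if it is so at some $\xx_0$.
\end{defn}

\section{Fluxes and Net Vectors}
\label{sec:flux}

Evaluating the reaction rates at one state makes all of these conditions linear.

\begin{defn}
A \df{flux} on a finite set $V\subset\rr^n$ is a family $\JJ=(J_{\yy\to\zz})_{\yy,\zz\in V}$ of nonnegative numbers with $J_{\yy\to\yy}=0$, extended by zero outside $V$. Its \df{net vector} at $\yy\in\rr^n$ is
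\[
\ww_{\yy}=\sum_{\zz}J_{\yy\to\zz}(\zz-\yy).
\]
Two fluxes are \df{equivalent} if they have the same net vector at every point. A flux is \df{complex-balanced} if $\sum_{\zz}J_{\yy\to\zz}=\sum_{\zz}J_{\zz\to\yy}$ for all $\yy$, and \df{detailed-balanced} if $J_{\yy\to\zz}=J_{\zz\to\yy}$ for all $\yy,\zz$.
\end{defn}

\begin{lem}
\label{lem:dict}
Fix $\xx_0\in\rrpp^n$. The formula $J_{\yy\to\zz}=k_{\yy\to\zz}\,\xx_0^{\yy}$ is a bijection between mass-action systems with vertex set $V$ and fluxes on $V$. Two systems are dynamically equivalent exactly when their fluxes are equivalent. A system is complex-balanced (detailed-balanced) at $\xx_0$ exactly when its flux is complex-balanced (detailed-balanced).
\end{lem}
\begin{proof}
The net vector at $\yy$ is $\xx_0^{\yy}$ times the coefficient of $\xx^{\yy}$ in~\eqref{eq:MAS}, and distinct monomials are linearly independent on $\rrpp^n$. The rest restates the definitions.
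\end{proof}

We use Farkas' lemma in its usual form~\cite[Chapter~7]{Schrijver}: \emph{if a real linear system $A\vv v=\vv b$ has no solution $\vv v\geq\vv 0$, then there is a vector of multipliers $\vv q$ with $\vv q^TA\leq\vv 0$ and $\vv q^T\vv b>0$.}

\section{Complex balancing on the source vertices}
\label{sec:main}

We prove the result first for fluxes, where it contains~\cite[Theorems~4.5 and~4.6]{CJY}.

\begin{thm}
\label{thm:flux}
Let $\JJ$ be a complex-balanced flux on $V$ whose net vectors $\ww_{\yy}$ vanish outside a finite set $W\subset\rr^n$. Then $\JJ$ is equivalent to a complex-balanced flux on $W$.
\end{thm}
\begin{proof}
Enlarge $V$ so that it contains $W$. We need a solution $\JJ'\geq\vv 0$ of
\begin{equation}
\label{eq:LP}
\sum_{\zz\in W}J'_{\yy\to\zz}(\zz-\yy)=\ww_{\yy},
\qquad
\sum_{\zz\in W}\bigl(J'_{\yy\to\zz}-J'_{\zz\to\yy}\bigr)=0
\qquad(\yy\in W).
\end{equation}
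Suppose there is none. Farkas' lemma gives multipliers $\pp_{\yy}\in\rr^n$ and $c_{\yy}\in\rr$ for these equations with
\begin{equation}
\label{eq:dual}
c_{\yy}+\pp_{\yy}\cdot(\zz-\yy)\leq c_{\zz}\quad(\yy,\zz\in W)
\qquad\text{and}\qquad
\sum_{\yy\in W}\pp_{\yy}\cdot\ww_{\yy}>0 .
\end{equation}
Define a function on all of $\rr^n$ by
\[
f(\zz)=\max_{\yy\in W}\bigl\{c_{\yy}+\pp_{\yy}\cdot(\zz-\yy)\bigr\}.
\]
By~\eqref{eq:dual}, the maximum at a point $\yy\in W$ is attained by the affine function with index $\yy$, whose slope is $\pp_{\yy}$. For $\yy\in V\setminus W$, let $\pp_{\yy}$ be the slope of any one of the affine functions attaining the maximum at $\yy$. In both cases the affine function lies below $f$ and touches it at $\yy$, so $\pp_{\yy}\cdot(\zz-\yy)\leq f(\zz)-f(\yy)$ for all $\yy,\zz\in V$. As $\ww_{\yy}=\vv 0$ outside $W$,
\begin{equation}
\label{eq:key}
\sum_{\yy\in W}\pp_{\yy}\cdot\ww_{\yy}
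=\sum_{\yy,\zz\in V}J_{\yy\to\zz}\;\pp_{\yy}\cdot(\zz-\yy)
\leq\sum_{\yy,\zz\in V}J_{\yy\to\zz}\bigl(f(\zz)-f(\yy)\bigr)=0,
\end{equation}
where the last sum vanishes because inflow equals outflow at each vertex. This contradicts~\eqref{eq:dual}.
\end{proof}

The theorem of the introduction follows at once, and the balanced state is retained.

\begin{thm}
\label{thm:CB}
A mass-action system $G_{\vv k}$ has a realization that is complex-balanced at $\xx_0$ if and only if it has such a realization $G'_{\vv k'}$ with $V_{G'}\subseteq V_{G,s}$.
\end{thm}
\begin{proof}
Only the forward implication needs proof. By Lemma~\ref{lem:dict}, the flux at $\xx_0$ of the given realization is complex-balanced and has the same net vectors as the flux of $G_{\vv k}$. These vanish outside $W=V_{G,s}$. Theorem~\ref{thm:flux} gives an equivalent complex-balanced flux $\JJ'$ on $W$, and we take $k'_{\yy\to\zz}=J'_{\yy\to\zz}/\xx_0^{\yy}$.
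\end{proof}

\rmk One may equally take for $W$ the set of exponents whose monomials have a nonzero coefficient in~\eqref{eq:MAS}, as in~\cite[Theorem~8]{MDR}.

\subsection{Other classes of realizations}

The proof of the main theorem is now complete. For the sake of completeness, we show that duality also gives the companion results~\cite[Theorems~4.8--4.10]{CJY}; our claim of greater simplicity concerns the main theorem. We need two standard variants of Farkas' lemma~\cite[Chapter~7]{Schrijver}. For vectors $\vv v_1,\dots,\vv v_m\in\rr^n$ and numbers $d_1,\dots,d_m$:
\begin{itemize}
\item[(a)] (Stiemke) If every $\pp$ with all $\pp\cdot\vv v_i\leq0$ has all $\pp\cdot\vv v_i=0$, then $\sum\lambda_i\vv v_i=\vv 0$ for some $\lambda_1,\dots,\lambda_m>0$.
\item[(b)] If $\sum\lambda_id_i\geq0$ whenever $\lambda_1,\dots,\lambda_m\geq0$ and $\sum\lambda_i\vv v_i=\vv 0$, then some $\pp$ satisfies $\pp\cdot\vv v_i\leq d_i$ for all $i$.
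\end{itemize}

The first of these combines with the discrete maximum principle.

\begin{thm}
\label{thm:WR}
If $G_{\vv k}$ has a weakly reversible (respectively, reversible) realization, then it has one whose vertices lie in $V_{G,s}$.
\end{thm}
\begin{proof}
Let $H_{\vv\kappa}$ be such a realization, with $W=V_{G,s}\subseteq V_H$ after adding isolated vertices. The coefficient $\ww_{\yy}=\sum_{\zz}\kappa_{\yy\to\zz}(\zz-\yy)$ of $\xx^{\yy}$ vanishes outside $W$. For $\yy\in W$, let $R_{\yy}$ consist of $\yy$ and the endpoints of all directed walks in $H$ that start at $\yy$ and have no intermediate vertex in $W$. Let $G'$ have vertex set $W$ and edges $\yy\to\zz$ for $\zz\in R_{\yy}\cap W$, $\zz\neq\yy$. Cutting walks at their visits to $W$ shows that $G'$ is weakly reversible, and reversing walks shows that it is reversible if $H$ is.

Fix $\yy\in W$. We must write $\ww_{\yy}$ as a combination, with positive coefficients, of the vectors $\zz-\yy$ for $\yy\to\zz\in G'$. We apply (a) to these vectors and $-\ww_{\yy}$. So suppose that $\pp\cdot\ww_{\yy}\geq0$ and that $h(\zz)=\pp\cdot(\zz-\yy)$ is nonpositive on $R_{\yy}\cap W$.

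If $h$ attains its maximum over $R_{\yy}$ at some $\uu\notin W$, then it does so at every successor of $\uu$ in $H$, because these lie in $R_{\yy}$ and $\sum_{\zz}\kappa_{\uu\to\zz}(h(\zz)-h(\uu))=\pp\cdot\ww_{\uu}=0$. Following a walk from $\uu$ back to $\yy$ until it meets $W$, we see that the maximum is attained in $R_{\yy}\cap W$, and hence equals $h(\yy)=0$. Therefore
\[
0\leq\pp\cdot\ww_{\yy}=\sum_{\zz}\kappa_{\yy\to\zz}\,h(\zz)\leq0 .
\]
Thus $\pp\cdot\ww_{\yy}=0$, and $h$ vanishes at the successors of $\yy$. By the same propagation it vanishes on all of $R_{\yy}$, as (a) requires.
\end{proof}

For detailed balance, monotone maps take the place of convex functions. The extension step below is the finite case of the Debrunner--Flor lemma~\cite{DF64}, and we include its proof.

\begin{thm}
\label{thm:DB}
Theorems~\ref{thm:flux} and~\ref{thm:CB} remain true with ``detailed-balanced'' in place of ``complex-balanced''.
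\end{thm}
\begin{proof}
By Lemma~\ref{lem:dict} it is enough to treat fluxes, and again we assume $W\subseteq V$. Suppose the first set of equations in~\eqref{eq:LP} has no symmetric solution $\JJ'\geq\vv 0$. Farkas' lemma, with one unknown for each unordered pair, gives vectors $\pp_{\yy}$ with $\sum_{\yy\in W}\pp_{\yy}\cdot\ww_{\yy}>0$ and
\begin{equation}
\label{eq:mono}
(\pp_{\zz}-\pp_{\yy})\cdot(\zz-\yy)\geq0
\end{equation}
for all $\yy,\zz\in W$. A finite family satisfying~\eqref{eq:mono} extends to any further point $\uu$. Indeed, we need $\pp_{\uu}\cdot(\zz-\uu)\leq\pp_{\zz}\cdot(\zz-\uu)$ for all the old points $\zz$. This is solvable by (b), since for any convex combination $\uu=\sum\lambda_{\zz}\zz$,
\[
\sum_{\zz}\lambda_{\zz}\,\pp_{\zz}\cdot(\zz-\uu)
=\frac12\sum_{\yy,\zz}\lambda_{\yy}\lambda_{\zz}(\pp_{\zz}-\pp_{\yy})\cdot(\zz-\yy)\geq0 .
\]
So we may assume that~\eqref{eq:mono} holds on $V$. The symmetry of $\JJ$ then gives the contradiction
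\[
\sum_{\yy\in W}\pp_{\yy}\cdot\ww_{\yy}
=-\frac12\sum_{\yy,\zz\in V}J_{\yy\to\zz}(\pp_{\zz}-\pp_{\yy})\cdot(\zz-\yy)\leq0 .\qedhere
\]
\end{proof}

\section{Certificates of infeasibility}
\label{sec:cert}

Unlike rerouting, our proof gives no formula for the new fluxes; they are found by solving~\eqref{eq:LP}. It does identify the obstruction when there is no solution. Recall that $\pp$ is a \emph{subgradient} of a convex function $f\colon\rr^n\to\rr$ at $\yy$ if $\pp\cdot(\zz-\yy)\leq f(\zz)-f(\yy)$ for all $\zz$, and that a subgradient exists at every point.

\begin{cor}
\label{cor:convex}
A flux on $W$ with net vectors $\ww_{\yy}$ is equivalent to a complex-balanced flux if and only if
\[
\sum_{\yy\in W}\pp_{\yy}\cdot\ww_{\yy}\leq0
\]
for every convex function $f\colon\rr^n\to\rr$ and every choice of subgradients $\pp_{\yy}$ of $f$ at the points $\yy\in W$.
\end{cor}
\begin{proof}
Necessity is~\eqref{eq:key}, with arbitrary subgradients at the vertices outside $W$. Conversely, if~\eqref{eq:LP} has no nonnegative solution, the function $f$ in the proof of Theorem~\ref{thm:flux} violates the inequality.
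\end{proof}

\begin{ex}
The flux in~\cite[Example~5.1]{CJY} has source vertices
\[
\yy_1=(0,0),\quad\yy_2=(0,2),\quad\yy_3=(3,2),\quad\yy_4=(3,0),
\]
with net vectors $J_1(1,1)$, $J_2(1,-1)$, $J_3(-1,-1)$, and $J_4(-1,1)$. The function $f(a,b)=\max\{0,\,2a-3b\}$ has subgradient $(0,0)$ at $\yy_1$ and $\yy_2$, and subgradient $(2,-3)$ at $\yy_3$ and $\yy_4$. The sum in Corollary~\ref{cor:convex} is $J_3-5J_4$. Hence, when $J_3>5J_4$, no choice of vertices yields an equivalent complex-balanced flux. This accounts for the threshold $5$ in that example.
\end{ex}

\section{Conclusion}

The only obstruction to a complex-balanced realization on the source vertices, at a given state, is a convex function on $\rr^n$. Such a function is just as much an obstruction on any other vertex set, and this is why additional vertices never help.

\end{document}
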